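# Dynamic Similarity Graphs in Subpolynomial Time with a Relaxed Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In high dimensions, the known algorithms for Gaussian kernel density estimation (KDE) and for similarity graph construction pay a polynomial factor per point. The best dynamic algorithm for similarity graphs takes time $n^{1/4+o(1)}$ per insertion and does not support deletions. We show that the polynomial factor disappears if the bandwidth may be relaxed by a factor of two. Under insertions and deletions, in any dimension $d$, we maintain with update time $d\,n^{o(1)}$ a sparse graph that is spectrally at least as well connected as the Gaussian graph of bandwidth $\sigma$, up to a small additive error. Its expected edge weights are at most those of bandwidth $2\sigma$. We obtain the same running time for KDE. A constant relaxation is necessary: for a factor $C\in[1,\sqrt2]$, the optimal amortised number of edge changes per update is $n^{1-C^2/2\pm o(1)}$.

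## 1 Introduction

Let $X\subset\mathbb R^d$ be a set of at most $n$ points, and scale it so that the bandwidth is one. For $C\ge1$ write
$$k_C(x,y)=\exp\left(-\frac{\|x-y\|^2}{2C^2}\right),\qquad k=k_1 .$$
The KDE problem asks for $\sum_{x\in X}k(q,x)$ at a query point $q$. The similarity graph of $X$ is the complete graph with weights $k(x,y)$, and it is the input to spectral clustering.

Laenen, Macgregor and Sun (2025) maintain a sparse similarity graph in amortised time $n^{1/4+o(1)}$ per inserted point. Their work raises two questions. Can points be deleted? Is a polynomial update time necessary?

We show that the answers depend on how precisely the bandwidth must be respected. This parameter is usually set by a rule of thumb, so we allow the algorithm a factor $C$ of slack. The maintained graph must be at least as well connected as the graph of $k$, and on average no heavier than the graph of $k_C$ (Definition 2.1). We prove three results, all for insertions and deletions.

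1. For $C=2$, KDE has worst-case update and query time $d\,n^{o(1)}$ (Theorem 3.1).
2. For $1<C\le 2$, a similarity graph can be maintained in amortised time $d\,n^{\rho(C)+o(1)}$ (Theorem 4.1), where
$$\rho(C)=\frac{(2-C)^2}{(2-C)^2+C^2}.$$
3. For $1\le C\le\sqrt2$, the optimal amortised number of edge changes is $n^{1-C^2/2\pm o(1)}$ (Theorem 5.1). The lower bound is unconditional.

| slack $C$ | exponent of our update time | optimal exponent of edge changes |
|---|---|---|
| $C\to1$ | $1/2$ | $1/2$ |
| $3-\sqrt3\approx1.27$ | $1/4$ | $\approx0.196$ |
| $\sqrt2$ | $\approx0.146$ | $0$ |
| $2$ | $0$ | $0$ |

The exponent $\rho$ is therefore optimal at both ends of its range.

These are bicriteria guarantees. They do not improve the exponent of KDE at an exact bandwidth. They are also incomparable with the cluster-preserving guarantee of Laenen et al., which uses one bandwidth and normalises the output graph by its own degrees. We locate the threshold for subpolynomial update *time* only within $[\sqrt2,2]$.

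**Related Work.** Hashing-based KDE began with Charikar and Siminelakis (2017). Charikar et al. (2020) obtain query exponent $1/4$ with the hash family of Andoni and Indyk (2008), and $0.173$ with data-dependent hashing. A later manuscript (2025) uses asymmetric hashing to trade space for query time, which remains polynomial. Macgregor and Sun (2023) build similarity graphs from KDE, using the degree-based sampling of Sun and Zanetti (2019).

Subpolynomial update times were known in low dimension (Huang et al., 2022) and for multiplicatively Lipschitz kernels (Cao et al., 2022, building on Alman et al., 2020). The latter class excludes the Gaussian kernel at the scales considered here. Slack in the radius is standard in approximate range counting (Arya and Mount, 2000; Kalavas and Psarros, 2026).

Our hash tables combine known ideas:

- Probing buckets according to their likelihood is due to Panigrahy (2006). Trade-offs between insertion and query cost were developed by Kapralov (2015), Andoni et al. (2017) and Christiani (2017).
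- We use random Fourier features (Rahimi and Recht, 2007), and exponential clocks as in the functional representation of Li and El Gamal (2018).

Sampling edges uniformly inside dense blocks follows Alman et al. and Cao et al. Our contributions are the relaxed problem, the spectral analysis of the graph formed by the buckets, and the exact bound on edge changes.

## 2 Preliminaries

Section 2.1 defines the graphs that we maintain, Section 2.2 gives two spectral facts, and Section 2.3 fixes conventions.

### 2.1 Approximate Similarity Graphs

Let $L_G$ be the Laplacian of a graph $G$ with weights $w_G$, and let $L_{xy}=(e_x-e_y)(e_x-e_y)^\top$. Let $L_C$ be the Laplacian of the complete graph on $X$ with weights $k_C$.

**Definition 2.1.** A random graph $G$ on $X$ is a *$C$-relaxed similarity graph* if

- **(G1)** with high probability, $L_G\succeq(1-\varepsilon)L_1-\varepsilon I$; and
- **(G2)** $\mathbb E\,w_G(x,y)\le k_C(x,y)$ for every pair $x,y$.

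Laenen et al. assume that every density is at least one. Under that assumption, $\varepsilon I$ is at most an $\varepsilon$ fraction of the densities.

Such a graph preserves clusters that are well connected at the narrow bandwidth and well separated at the wide one. To state this, let $M\succeq I$ be a diagonal matrix of vertex weights determined by $X$. For example, $M=I$ gives ratio cuts. For disjoint nonempty sets $S_1,\dots,S_K$ put
$$\chi_i=\frac{M^{1/2}\mathbf 1_{S_i}}{\|M^{1/2}\mathbf 1_{S_i}\|},\qquad \phi_i=\frac{\mathbf 1_{S_i}^\top L_C\mathbf 1_{S_i}}{\mathbf 1_{S_i}^\top M\mathbf 1_{S_i}},\qquad \lambda=\lambda_{K+1}(M^{-1/2}L_1M^{-1/2}).$$

**Proposition 2.2.** Let $G$ be $C$-relaxed, and let $\Pi$ project onto the bottom $K$ eigenvectors of $\mathcal L=M^{-1/2}L_GM^{-1/2}$. If $(1-\varepsilon)\lambda>\varepsilon$, then with probability at least $9/10-o(1)$,
$$\sum_i\|\chi_i-\Pi\chi_i\|^2\le\frac{10\sum_i\phi_i}{(1-\varepsilon)\lambda-\varepsilon}.$$

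*Proof.* By (G1), $\lambda_{K+1}(\mathcal L)\ge(1-\varepsilon)\lambda-\varepsilon$. By (G2) and Markov's inequality, $\sum_i\chi_i^\top\mathcal L\chi_i\le10\sum_i\phi_i$ with probability at least $9/10$. Finally, $\chi_i^\top\mathcal L\chi_i\ge\lambda_{K+1}(\mathcal L)\|\chi_i-\Pi\chi_i\|^2$. ∎

This is the kind of structure theorem on which analyses of spectral clustering rest (Peng et al., 2017).

### 2.2 Spectral Facts

**Lemma 2.3** (matrix Chernoff bound; Tropp, 2012). Let $Y=\sum_iY_i$ be a sum of independent positive semidefinite matrices of order at most $n$, and let $P\succeq0$ be fixed. Suppose that every non-deterministic $Y_i$ satisfies $Y_i\preceq\eta(\mathbb EY+P)$. Then, with probability at least $1-2n\,e^{-\varepsilon^2/(3\eta)}$,
$$(1-\varepsilon)(\mathbb EY+P)\preceq Y+P\preceq(1+\varepsilon)(\mathbb EY+P).$$

This is Tropp's Theorem 1.1, after conjugating by $(\mathbb EY+P)^{-1/2}$ on its range and splitting the deterministic terms into small pieces.

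**Lemma 2.4.** If all weights of $G$ are at most one, then $(1+\deg_G(x))f_x^2\le3f^\top(L_G+I)f$ for every vector $f$ and vertex $x$.

*Proof.* Multiply $f_x^2\le2(f_x-f_y)^2+2f_y^2$ by $w_G(x,y)$, sum over $y$, and add $f_x^2\le\|f\|^2$. ∎

### 2.3 Convention & Assumption

The set $X$ starts empty, may contain repeated points, and never has more than $n$ elements. The sequence of operations is fixed in advance. Guarantees refer to any fixed time, and "with high probability" means with probability $1-O(n^{-5})$.

We work on a real RAM that can sample from standard distributions. The slack $C$ is a constant, $n$ is sufficiently large, $\Lambda=\ln n$, and $1/\Lambda\le\varepsilon\le1/2$. The proofs allow $\varepsilon$ to be divided by a constant. For a pair $x,y$ we write $r=\|x-y\|$ and omit the arguments of $k$ and $k_C$.

## 3 Dynamic Kernel Density Estimation

Write $\mu_C(q)=\sum_{x\in X}k_C(q,x)$.

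**Theorem 3.1 (Main Result 1).** There is a data structure of size $d\,n^{1+o(1)}$ that supports insertions, deletions and queries in worst-case time $d\,n^{o(1)}$. On a query $q$ it returns $\hat\mu$ such that, with high probability,
$$(1-\varepsilon)\mu_1(q)-\varepsilon\le\hat\mu\le(1+\varepsilon)\mu_2(q).$$

If $\mu_1(q)\ge1$, the answer is therefore within a factor $1\pm2\varepsilon$ of the density at some bandwidth between one and two.

### 3.1 Analysis for the Initialisation

The initialisation draws independent hash tables. A table gives each point $x$ a *home cell* $h(x)$ and a distribution $\pi_x$ over cells. A *home token* of $x$ is placed in $h(x)$. A *guest token* is placed in a cell drawn independently from $\pi_x$.

**Lemma 3.2.** There is $\Gamma=\exp(O(\Lambda^{7/8}))$ such that the following holds for every $\tau\in[1/2,1]$, with $a=(1/\tau-1)^2$. A random table can be drawn, and a token placed, in time $d\,\Gamma$. Moreover:

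- **(a)** A token of $x$ and a token of $y$ share a cell with probability at most $\Gamma\exp\big(-\min\{r^2,100\Lambda\}/(8\tau^2)\big)$.
- **(b)** If $r^2\le4\Lambda$, then $\mathbb E\min\{\pi_y(h(x)),\,k^{1-a}\}\ge k/\Gamma$.

The proof is in Appendix A.1. The case $\tau=1$ explains the factor two. Averaged over tables, the collision probability is at most about $e^{-r^2/8}=k_2$. In a *typical* table, a guest token of $y$ reaches the home of $x$ with probability at least about $e^{-r^2/2}=k$. The first quantity bounds the weight that we create, and the second gives the connectivity that we can rely on.

For a given $C\in(1,2]$ we fix
$$\delta=\Lambda^{-1/16},\qquad \frac1{4\tau^2}=\frac1{C^2}+\delta,\qquad \kappa=\exp(\Lambda^{31/32}).$$
Then $\tau\in[1/2,1]$ and $a\le(2/C-1)^2+O(\delta)$. Also $\kappa=n^{o(1)}$ exceeds every fixed power of $\Gamma$ and of $n^\delta$.

Call a pair *short* if $r^2\le\Lambda^{31/32}$, *remote* if $r^2>100\Lambda$, and *long* otherwise. Short pairs have $k\ge\kappa^{-1/2}$. The other pairs have $k\le k_C/2$.

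**Lemma 3.3.**

- **(i)** In one table, two given tokens of a long pair collide with probability at most $k_C/(100\Gamma)$. For a remote pair the probability is at most $n^{-12}$.
- **(ii)** Take $\lceil\kappa\rceil$ tables, with at least one guest token of $y$ in each. If $x,y$ is short, then one of these tokens lies in the home of $x$, except with probability $n^{-\omega(1)}$.
- **(iii)** Take $R$ tables. If $r^2\le4\Lambda$ and $Rk^a\ge\kappa^{1/2}$, then $\frac1R\sum_i\pi_{i,y}(h_i(x))\ge k/(2\Gamma)$, except with probability $n^{-\omega(1)}$.

*Proof.* For a long pair, the bound in Lemma 3.2(a) equals $\Gamma k_Ce^{-\delta r^2/2}$, and $\delta r^2\ge\Lambda^{29/32}$. For a remote pair it is at most $\Gamma n^{-12.5}$. This gives (i).

In (ii), each table succeeds with probability at least $\kappa^{-1/2}/\Gamma$ by Lemma 3.2(b).

For (iii), divide the truncated variables of Lemma 3.2(b) by $k^{1-a}$. They are independent and lie in $[0,1]$. Their sum has mean at least $Rk^a/\Gamma\ge\kappa^{1/2}/\Gamma$, so the Chernoff bound applies. ∎

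### 3.2 Analysis for Updates

Take $C=2$ and $R=S=\lceil\kappa\rceil$. Each data point keeps $S$ guest tokens in each of $R$ tables. An update adds or removes the tokens of one point.

A *hit* of the query $q$ is a token in one of the $R$ home cells of $q$. A hit belonging to $y$ receives the weight

- $k(q,y)/N(y)$ if $q,y$ is short, where $N(y)$ is the number of hits of $y$;
- $2\Gamma/(RS)$ if $q,y$ is long;
- zero if $q,y$ is remote.

We estimate the total weight from $\lceil\kappa^4\rceil$ uniformly sampled hits. We run $O(\Lambda/\varepsilon)$ independent copies and return the smallest estimate. Appendix A.2 proves that this is correct.

## 4 Dynamic Similarity Graph Construction

**Theorem 4.1 (Main Result 2).** Let $1<C\le2$ and $\rho=\rho(C)$. After a set-up taking time $d\,n^{\rho+o(1)}$, a $C$-relaxed similarity graph can be maintained under insertions and deletions in expected amortised time $d\,n^{\rho+o(1)}$ per update. Its expected number of edges is at most $|X|\,n^{\rho+o(1)}$.

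For $C=2$ the update time is $d\,n^{o(1)}$. In particular, the graph of a static point set is built in time $d\,n^{1+o(1)}$. We expect that every $n^{o(1)}$ factor can be reduced: our proofs give $\kappa^{O(1)}$.

### 4.1 Analysis for the Initialisation

We use two families of tables, $A$ and $B$, with
$$R_A=\lceil\kappa\rceil,\quad S_A=1,\qquad R_B=\lceil\kappa n^\rho\rceil,\quad S_B=\lceil\kappa^2\rceil .$$
Family $F$ has $R_F$ tables. Every point places $S_F$ home tokens and $S_F$ guest tokens in each of them.

A *link* is a pair of tokens in the same cell that belong to different points. Its *base weight* is $\upsilon=1/(R_FS_F^2)$. Its *target weight* is given below, where $N_A(x,y)$ is the number of $A$-links between $x$ and $y$.

| | short pair | long pair | remote pair |
|---|---|---|---|
| family $A$ | $k/N_A(x,y)$ | $\upsilon$ | $0$ |
| family $B$ | $0$ | $2\Gamma\upsilon$ | $0$ |

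Let $U$ be the graph on $X$ obtained by summing base weights, and $H$ the graph obtained by summing target weights. Both may be dense, and neither is stored.

Call a pair *weak* if it is not short and $k\le n^{\rho-1}$. Call it *strong* if it is neither short nor weak. The graph $G$ is the sum of two samples.

1. In a cell with $N$ tokens, each link is kept independently with probability $p=\min\{1,\kappa^3/N_0\}$, for some $N_0\in[N/2,2N]$. A kept link has its target weight divided by $p$.
2. Each weak pair is kept independently with probability $p_0=\kappa n^{\rho-1}$, and then has weight $k/p_0$.

The main difficulty is that the links of a guest token form a star. All edges of this star appear together, and there may be very many of them. We count each strong pair only through guest tokens of the endpoint whose home cells are larger. Every star is then small compared with the home cells of its centre, and Lemma 2.3 applies. This gives the following lemma, proved in Appendix B.

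**Lemma 4.2.** The graph $G$ is a $C$-relaxed similarity graph.

### 4.2 Analysis for Dynamic Updates

Each cell stores its tokens in an array. It also stores the number $N_0$ of tokens that it had when it was last sampled in full.

A new token is linked to a binomial sample of the tokens in its cell. A deleted token takes its sampled links with it. When $N$ leaves $[N_0/2,2N_0]$, we resample the cell and reset $N_0$. For weak pairs, a new point samples each existing point with probability $p_0$ and keeps the weak pairs found.

*Proof of Theorem 4.1.* The values $N_0$ depend only on the history of the tokens. Conditional on that history, the links present at a fixed time are independent and have the probabilities required in Section 4.1. The target weight of a link depends only on its two endpoints and their tokens, so it never changes. Hence Lemma 4.2 applies at every time.

A point has $n^\rho\kappa^{O(1)}$ tokens. Each token lies in at most $2\kappa^3$ sampled links in expectation, and a target weight is computed in time $d\,\kappa^{O(1)}$. Resampling a cell examines $O(\kappa^3N)$ pairs in expectation. We charge this to the $\Omega(N)$ token updates since the previous resampling. Weak pairs add $p_0n=\kappa n^\rho$ expected samples per update. ∎

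## 5 The Optimal Number of Edge Changes

An *edge change* inserts, deletes or reweights one edge of the maintained graph. The number of changes is a lower bound on the update time of any algorithm that stores the graph explicitly.

**Theorem 5.1 (Main Result 3).** Let $1\le C\le\sqrt2$.

- **(a)** A $C$-relaxed similarity graph with $O(\varepsilon^{-4}n\log^3n)$ expected edges can be maintained, in polynomial time, with $O(\varepsilon^{-4}n^{1-C^2/2}\log^4n)$ expected amortised changes per update. With high probability it also satisfies $L_G\preceq(1+\varepsilon)L_C+\varepsilon I$.
- **(b)** If $C<\sqrt2$, every algorithm that maintains a $C$-relaxed similarity graph makes $n^{1-C^2/2-o(1)}$ expected amortised changes per update on some sequence in dimension $O(\log^2n)$.

Both parts come from one geometric fact. Many points at distance $r$ from a centre have mean squared distance at most $2r^2$ from one another, and nearly orthogonal points attain this bound.

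When $C<\sqrt2$, the neighbours of a centre can be almost isolated from one another in $k_C$. All of them must then be rewired whenever the centre comes or goes. When $C=\sqrt2$, they can be connected to one another once, which makes the centre cheap to update. Appendix C gives the proofs.

## 6 Conclusion

Relaxing the bandwidth by a factor of two removes the polynomial cost of Gaussian KDE and of dynamic similarity graphs, and it allows deletions. For graphs, no factor below $\sqrt2$ does so. It remains open where in $[\sqrt2,2]$ the update time becomes subpolynomial. It is also open whether the two-sided guarantee of Theorem 5.1(a) can be achieved in that time.

## References

- J. Alman, T. Chu, A. Schild, Z. Song. Algorithms and hardness for linear algebra on geometric graphs. FOCS 2020.
- A. Andoni, P. Indyk. Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions. *Commun. ACM*, 2008.
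- A. Andoni, T. Laarhoven, I. Razenshteyn, E. Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. SODA 2017.
- S. Arya, D. Mount. Approximate range searching. *Comput. Geom.*, 2000.
- Y. Cao, Y. Deng, W. Jin, X. Li, Z. Song, X. Sun, O. Weinstein. Dynamic kernel graph sparsifiers. arXiv:2211.14825, 2022.
- M. Charikar, M. Kapralov, N. Nouri, P. Siminelakis. Kernel density estimation through density constrained near neighbor search. FOCS 2020.
- M. Charikar, P. Siminelakis. Hashing-based-estimators for kernel density in high dimensions. FOCS 2017.
- T. Christiani. A framework for similarity search with space-time tradeoffs using locality-sensitive filtering. SODA 2017.
- B. Huang, Z. Song, O. Weinstein, J. Yin, H. Zhang, R. Zhang. A dynamic low-rank fast Gaussian transform. arXiv:2202.12329, 2022.
- A. Kalavas, I. Psarros. Space-efficient approximate spherical range counting in high dimensions. arXiv:2603.12106, 2026.
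- M. Kapralov. Smooth tradeoffs between insert and query complexity in nearest neighbor search. PODS 2015.
- S. Laenen, P. Macgregor, H. Sun. Dynamic similarity graph construction with kernel density estimation. ICML 2025; arXiv:2507.01696.
- C. T. Li, A. El Gamal. Strong functional representation lemma and applications to coding theorems. *IEEE Trans. Inf. Theory*, 2018.
- P. Macgregor, H. Sun. Fast approximation of similarity graphs with kernel density estimation. NeurIPS 2023.
- Manuscript. Faster kernel density estimation via hashing based time-space tradeoffs. 2025 (cited from memory).
- R. Panigrahy. Entropy based nearest neighbor search in high dimensions. SODA 2006.
- R. Peng, H. Sun, L. Zanetti. Partitioning well-clustered graphs: spectral clustering works! *SIAM J. Comput.*, 2017.
- A. Rahimi, B. Recht. Random features for large-scale kernel machines. NIPS 2007.
- H. Sun, L. Zanetti. Distributed graph clustering and sparsification. *ACM Trans. Parallel Comput.*, 2019.
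- J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.

## A Omitted Detail from Section 3

### A.1 Proof of Lemma 3.2

**Construction.** Put $b=\lceil\Lambda^{3/4}\rceil$, $m=b^2$, $\gamma=\Lambda^{-1/8}$ and $W=m\gamma^2\ge\Lambda^{5/4}$. For $j\in[m]$, draw independently $g_j\sim N(0,I_d)$ and a uniform phase $\varphi_j$. Define the *embedding*
$$v_j(x)=\gamma\cos\Big(\sqrt{2/(\tau^2W)}\,\langle g_j,x\rangle+\varphi_j\Big).$$
For $|v|\le\gamma$, let $P_v(z)=e^{vz}/(2\cosh v)$ be a distribution on $z\in\{\pm1\}$.

Split $[m]$ into $b$ blocks of size $b$. Within one block, let $p_x=\bigotimes_jP_{v_j(x)}$, so that $p_x(z)\ge e^{-2b}$ for all $z\in\{\pm1\}^b$. Draw independent standard exponential clocks $E_z$, and set
$$h(x)=\arg\min_z\frac{E_z}{p_x(z)},\qquad w_x(z)=\mathbf 1[z=h(x)]+\min\Big\{1,\frac{p_x(z)}{E_z}\Big\},\qquad \pi_x=\frac{w_x}{Z_x},$$
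where $Z_x=\sum_zw_x(z)\ge1$.

A cell is a choice of $z$ in every block. The home cell concatenates the block homes, and the guest distribution is the product of the block distributions. Drawing a table or placing a token takes time $O(md+b^22^b)$.

We use a standard property of exponential clocks. Given the embedding, the block home $h(x)$ has law $p_x$, and $T=\min_zE_z/p_x(z)$ is a standard exponential independent of it. Given also $h(x)$ and $T$, every other clock is $Tp_x(z)$ plus a fresh standard exponential.

For a standard exponential $E$ and $q\in[e^{-2b},1]$, integration gives
$$\mathbb E\min\{1,q/E\}\le q\,(2+\ln(1/q))\le(2b+2)q. \tag{1}$$

Let $\Delta=v_j(x)-v_j(y)$. Then $|\Delta|\le2\gamma$, and averaging over $\varphi_j$ and $g_j$ gives
$$u:=m\,\mathbb E\Delta^2=W\big(1-e^{-r^2/(\tau^2W)}\big).$$
Consequently,
$$\min\{r^2,100\Lambda\}/\tau^2-O(\Lambda^{3/4})\le u\le r^2/\tau^2. \tag{2}$$

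The function $\ln\cosh$ has second derivative in $[1-\gamma^2,1]$ on $[-\gamma,\gamma]$. Hence
$$(1-\gamma^2)\frac{(v-v')^2}2\le\mathrm{KL}(P_v\|P_{v'})\le\frac{(v-v')^2}2,\qquad \sum_z\sqrt{P_v(z)P_{v'}(z)}\le e^{-(1-\gamma^2)(v-v')^2/8}. \tag{3}$$

**Part (a).** In each block, the law of either kind of token of $x$ is bounded pointwise by $w_x$. Fix the embedding and a value $z$, and put $q=\sqrt{p_x(z)p_y(z)}$. We bound the four terms of $\mathbb E\,w_x(z)w_y(z)$.

- The product of the two indicators has mean at most $\min\{p_x(z),p_y(z)\}\le q$.
- On the event $h(x)=z$ we have $E_z=Tp_x(z)$. As $\min\{1,t\}\le\sqrt t$, each of the two mixed terms has mean at most $q\,\mathbb ET^{-1/2}=\sqrt\pi\,q$.
- The product of the two minima is at most $\min\{1,q/E_z\}$, so (1) applies.

The total is at most $(2b+7)q$. We sum over $z$, multiply over the blocks and use (3). The collision probability is then at most
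$$(2b+7)^b\Big(\mathbb E\,e^{-(1-\gamma^2)\Delta^2/8}\Big)^m\le(2b+7)^b\,e^{-(1-2\gamma^2)u/8}.$$
The last step uses $e^{-t}\le1-(1-\gamma^2)t$ for $0\le t\le\gamma^2/2$. Now (2) proves (a).

**Part (b).** Put $\theta=1-\tau\in[0,1/2]$ and
$$\zeta=\frac{(1-2\theta)r^2}{2\tau^2}=\frac{(1-a)r^2}{2}\ge0,$$
so that $k^{1-a}=e^{-\zeta}$. By (2), $u\le16\Lambda$.

Define a second distribution $Q$ on tables. The embedding has the same law as before. Given the embedding, the coordinates of $h(x)$ are independent with laws $P_{(1-\theta)v_j(x)+\theta v_j(y)}$. Given the embedding and $h(x)$, the clocks have their original conditional law.

Let $D$ be the logarithm of the density of $Q$ with respect to the original distribution. By (2) and (3),
$$\mathbb E_QD\le\theta^2u/2\le ar^2/2. \tag{4}$$

Consider one block, and let $z=h(x)$ and $\ell=\ln(p_x(z)/p_y(z))$. Under $Q$, the variable $\ell$ is a sum of $b$ independent terms, each of absolute value at most $2|\Delta|$. Given the embedding, the mean of a term is a difference of two KL divergences. By (3) it is at most
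$$\big((1-\theta)^2-(1-\gamma^2)\theta^2\big)\Delta^2/2\le(1-2\theta+\gamma^2)\Delta^2/2.$$
Thus $\mathbb E_Q\ell\le(\zeta+8\gamma^2\Lambda)/b$ and $\operatorname{Var}_Q\ell\le4u/b$. It follows that
$$\mathbb E_Q(\ell-\zeta/b)_+\le8\gamma^2\Lambda/b+8\sqrt{\Lambda/b}.$$

Condition on the embedding, $z$ and $T$. The other clocks dominate fresh exponentials, so (1) bounds the conditional mean of $Z_y$ by $2b+4$. Hence $\mathbb E_Q\ln Z_y\le\ln(2b+4)$. Also $\mathbb E_Q(\ln T)_+\le1$.

Since $w_y(z)\ge\min\{1,e^{-\ell}/T\}$, we have in this block
$$\ln\frac1{\pi_y(z)}\le\frac\zeta b+\Big[\ln Z_y+(\ln T)_++(\ell-\zeta/b)_+\Big].$$
Let $V\ge0$ be the sum of the bracketed terms over all blocks. The bounds above give $\mathbb E_QV=O(\Lambda^{7/8})$.

For the whole table we therefore have $\min\{\pi_y(h(x)),e^{-\zeta}\}\ge e^{-\zeta-V}$. Jensen's inequality and (4) give
$$\mathbb E\min\{\pi_y(h(x)),e^{-\zeta}\}\ge\mathbb E_Qe^{-D-\zeta-V}\ge\exp\big(-r^2/2-O(\Lambda^{7/8})\big).\qquad∎$$

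### A.2 Proof of Theorem 3.1

All operations take time $d\,\kappa^{O(1)}$. Consider one copy, and let $\Sigma$ be the total weight of its hits.

**Upper bound.** A point forming a short pair with $q$ contributes at most $k\le k_2$ to $\Sigma$. By Lemma 3.3(i), a point forming a long pair contributes at most $k_2$ in expectation. The sampled estimate is unbiased for $\Sigma$, so its mean is at most $\mu_2(q)$.

By Markov's inequality, the estimate exceeds $(1+\varepsilon)\mu_2(q)$ with probability at most $1/(1+\varepsilon)$. The minimum over the copies therefore satisfies the upper bound with high probability.

**Lower bound.** Each event below fails with probability $O(n^{-9})$, so we may take a union bound over the copies.

By Lemma 3.3(ii), every short pair contributes exactly $k$. Points with $k<n^{-2}$ contribute at most $1/n$ to $\mu_1(q)$, and we ignore them.

For $C=2$ we have $a=O(\delta)$, so Lemma 3.3(iii) applies to all remaining long pairs. Conditional on the tables, the expected weight of their hits is then at least the sum of their kernel values. This weight is a sum of independent terms, each at most $2\Gamma/\kappa^2$. Lemma 2.3 in dimension one, with $P=\varepsilon$, gives
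$$\Sigma\ge(1-\varepsilon)(\mu_1(q)-1/n)-\varepsilon.$$

By Lemma 3.3(i), no hit comes from a remote pair. All hits therefore have weight in $[\kappa^{-1/2}/(RS),1]$, and $\lceil\kappa^4\rceil$ samples estimate $\Sigma$ within a factor $1\pm\varepsilon$. Dividing $\varepsilon$ by a constant finishes the proof. ∎

## B Omitted Detail from Section 4

We prove Lemma 4.2. Let $L_{\rm short}$, $L_{\rm strong}$ and $L_{\rm weak}$ be the parts of $L_1$ formed by the three kinds of pairs. Every strong pair has $r^2<2\Lambda$, so it is long.

**Step 1: property (G2).** Both samples are unbiased. A short pair has expected weight at most $k$, and a remote pair has expected weight $k$.

A long pair has $4R_FS_F^2$ potential links in family $F$. By Lemma 3.3(i), its expected weight is at most
$$(4+8\Gamma)\frac{k_C}{100\Gamma}+k\le k_C.$$

**Step 2: comparing $U$ and $H$.** Let $\mathcal E$ be the event that every short pair has an $A$-link and no remote pair has a link. By Lemma 3.3 and a union bound, $\mathcal E$ holds with high probability.

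We always have $w_U\le8$. On $\mathcal E$, short pairs have $w_H=k\ge\kappa^{-1/2}$, and the other pairs have $w_H\ge w_U$. Therefore
$$L_U\preceq\kappa L_H\quad\text{on }\mathcal E. \tag{5}$$

**Step 3: strong pairs.** We have $(2/C-1)^2(1-\rho)=\rho$. A strong pair therefore satisfies
$$k^a\ge n^{-a(1-\rho)}\ge n^{-\rho}\kappa^{-1/2}.$$
So Lemma 3.3(iii) applies to family $B$. Condition on $B$-tables for which its conclusion holds for all ordered strong pairs.

Let $G_0$ be the graph in which the weight of $x,y$ is the fraction of $B$-tables with $h_i(x)=h_i(y)$, and let $L_0$ be its Laplacian. This graph is now fixed, its weights are at most one, and $L_0\preceq L_U$.

Let $\beta(y)$ be the largest number of points that have the same home as $y$ in a $B$-table, counting $y$ itself. Then
$$\beta(y)\le R_B(1+\deg_{G_0}(y)).$$
Order the points by $\beta$, breaking ties in a fixed way.

Consider a guest token of $y$ that lands in cell $c$ of the $i$th $B$-table. Let $\mathcal A$ be the set of points $x$ such that $h_i(x)=c$, the point $x$ precedes $y$, and the pair $x,y$ is strong. The token's links to the home tokens of $\mathcal A$ contribute to $L_H$ the matrix
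$$Y=\frac{2\Gamma}{R_BS_B}\sum_{x\in\mathcal A}L_{xy}.$$
Different guest tokens give independent matrices and use different links. By Lemma 3.3(iii), $\mathbb E\sum Y\succeq L_{\rm strong}$.

If $x\in\mathcal A$, then $|\mathcal A|\le\beta(x)\le\beta(y)$. Lemma 2.4 now gives
$$\sum_{x\in\mathcal A}(f_x-f_y)^2\le2\beta(y)f_y^2+2\|f\|^2\le8R_B\,f^\top(L_0+I)f.$$
Hence $Y\preceq(16\Gamma/S_B)(L_0+I)$.

Apply Lemma 2.3 with $P=(\varepsilon/\kappa)(L_0+I)$ and $\eta=16\Gamma/(\varepsilon\kappa)$. With high probability,
$$\sum Y\succeq(1-\varepsilon)L_{\rm strong}-P.$$
On $\mathcal E$ we have $L_H\succeq L_{\rm short}+\sum Y$, and (5) gives $P\preceq\varepsilon L_H+\varepsilon I$. Combining these,
$$L_H\succeq(1-2\varepsilon)(L_{\rm short}+L_{\rm strong})-\varepsilon I. \tag{6}$$

**Step 4: sampling the links.** Condition on a history of tokens for which $\mathcal E$ holds. Any $N$ real numbers satisfy
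$$(f_1-f_2)^2\le\frac2N\sum_{i<j}(f_i-f_j)^2.$$
Apply this to the tokens of a cell. A link $x,y$ in a cell with $N$ tokens then has $L_{xy}\preceq\frac2{N\upsilon}L_U$.

The target weight of the link is at most $2\kappa\upsilon$. If $p<1$, then $1/p\le2N/\kappa^3$. By (5), the sampled link is at most
$$(8/\kappa^2)L_U\preceq(8/\kappa)L_H.$$
By Lemma 2.3 with $P=0$, the first sample dominates $(1-\varepsilon)L_H$ with high probability.

**Step 5: weak pairs.** A sampled weak pair has weight at most $1/\kappa$, so its Laplacian is at most $(2/\kappa)I$. By Lemma 2.3 with $P=\varepsilon I$, the second sample dominates $(1-\varepsilon)L_{\rm weak}-\varepsilon I$ with high probability.

Together with (6) and Step 4, this gives $L_G\succeq(1-3\varepsilon)L_1-2\varepsilon I$. Replacing $\varepsilon$ by $\varepsilon/3$ proves (G1). ∎

## C Omitted Detail from Section 5

### C.1 Proof of Theorem 5.1(b)

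Let $N=\lfloor n/2\rfloor$ and $\xi=3/\sqrt\Lambda$. In dimension $\lceil\Lambda^2\rceil$ there are $N$ unit vectors with pairwise inner products at most $\xi$. Indeed, normalised random sign vectors have this property by Hoeffding's inequality.

Scale these vectors to the length $r$ given by $r^2(1-\xi)=C^2\ln(100n)$, and call them *leaves*. Any two leaves have $k_C\le1/(100n)$. Put
$$m=\lceil2e^{r^2/2}\rceil=n^{C^2/2+o(1)}\le n/2.$$
Insert the leaves. Then repeat the following round $n$ times: insert $m$ copies of the origin, and delete them again.

When the copies are absent, (G2) bounds the expected degree of a leaf by $1/100$. Its degree is then below $1/2$ with probability at least $49/50$.

When the copies are present, apply (G1) to the indicator vector of the leaf. With high probability its degree is at least $2(1-\varepsilon)-\varepsilon\ge1/2$.

Thus $\Omega(n)$ leaves, in expectation, have an incident edge changed in each round. A round has $2m$ updates, which proves the bound. ∎

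### C.2 Proof of Theorem 5.1(a)

**Groups.** Let $J=\lfloor\log_2n\rfloor$ and $0\le j\le J$. A *$j$-group* is a nonempty set of points with symmetric weights $0\le w(x,x')\le k_C(x,x')$ on its pairs. At its creation, every member must have $w$-degree in $[2^j/4,2^j]$.

**Lemma C.1.** Any set $\mathcal P$ of at least $8\cdot2^je^{r^2/C^2}$ points in a ball of radius $r$ contains a $j$-group, which can be found in polynomial time.

*Proof.* Go through the pairs of $\mathcal P$. Give each the largest weight that is at most $k_C$ and keeps all degrees at most $2^j$. Let $\mathcal U$ be the set of points whose final degree is below $2^j$. Every pair inside $\mathcal U$ has its full weight $k_C$.

Suppose that $\mathcal U$ is nonempty. Two independent uniform points of $\mathcal U$ have mean squared distance at most $2r^2$. By Jensen's inequality, some point of $\mathcal U$ has degree at least $|\mathcal U|e^{-r^2/C^2}-1$. Hence
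$$|\mathcal U|\le2^{j+1}e^{r^2/C^2}\le|\mathcal P|/4,$$
and the total weight is at least $\frac38\,2^j|\mathcal P|$.

Now repeatedly remove points of degree below $2^j/4$. This removes weight at most $\frac14\,2^j|\mathcal P|$, so some points remain. They form a $j$-group. ∎

For each $j$ we keep disjoint $j$-groups. A point leaves its group when it is deleted, or when its degree among the remaining members falls below $2^j/16$.

Suppose that $z$ points have left a group, $t$ of them by deletion. The original weight incident to these points is at least $z2^j/8$. Summing the weight removed at each departure shows that it is at most $t2^j+z2^j/16$. Hence $z\le16t$.

The number of entries into groups is at most the number of departures plus the number of current memberships. So there are $O(\log n)$ amortised membership changes per update.

**The graph.** Let $\mu(x)=\sum_{y\ne x}k(x,y)$. Let $t(x)$ be the maximum of $1$, $\mu(x)$, and $2^j$ over all $j$ such that $x$ is in a $j$-group. We store an estimate $D(x)$, initially equal to $t(x)$. We *reset* it to $t(x)$ when the memberships of $x$ change, or when $t(x)\notin[D(x)/2,2D(x)]$.

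Let $\nu=\varepsilon/(J+1)$ and $s=c\,\varepsilon^{-4}\log^2n$, for a large constant $c$. The graph $G$ is the sum of the following independent samples.

- Each pair is kept with probability $p=\min\{1,\,sk/\min\{D(x),D(y)\}\}$ and weight $(1-\varepsilon)k/p$. It is resampled whenever $\min\{D(x),D(y)\}$ changes.
- Each pair in a $j$-group is kept with probability $p=\min\{1,sw/2^j\}$ and weight $\nu w/p$. It is sampled when the group is created, and removed when an endpoint leaves.

The groups and the estimates do not depend on the samples. The expected number of edges is $O(sn\log n)$.

Let $T$ be the graph of expected weights. Then $(1-\varepsilon)k\le w_T\le k_C\le1$, which gives (G2). Moreover,
$$1+\deg_T(x)\ge\nu\,t(x)/16\ge\nu D(x)/32.$$
A sampled edge with $p<1$ has weight at most $\min\{D(x),D(y)\}/s$. By Lemma 2.4, its Laplacian is at most
$$\frac{384}{\nu s\varepsilon}(L_T+\varepsilon I).$$
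Lemma 2.3 with $P=\varepsilon I$ therefore gives, with high probability,
$$(1-2\varepsilon)L_1-\varepsilon I\preceq L_G\preceq(1+\varepsilon)L_C+\varepsilon I.$$
Halving $\varepsilon$ gives (G1).

**Updates.** To insert or delete a point $y$, we take two steps.

1. Go through all $j\le J$ and all integers $1\le i\le\lceil2\Lambda\rceil$. While the ball of radius $\sqrt i$ around $y$ contains at least $8\cdot2^je^{i/C^2}$ points that are in no $j$-group, create a $j$-group from them by Lemma C.1. Then perform the required resets.
2. Insert or delete $y$, remove members from groups as required, and perform the required resets.

We claim that, after Step 1,
$$\sum_{x\ne y}\frac{k(x,y)}{D(x)}=O\big(n^{1-C^2/2}\log^2n\big). \tag{7}$$
Let $j(x)$ be one more than the highest level of a group containing $x$, or zero if there is no such group. No $J$-group is ever created, so $j(x)\le J$. The point $x$ is in no $j(x)$-group, and $D(x)\ge2^{j(x)-1}$.

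After Step 1, at most $\min\{n,8\cdot2^je^{i/C^2}\}$ points have $j(x)=j$ and $i-1\le\|x-y\|^2\le i$. Their contribution to (7) is
$$O\big(e^{-i/2}\min\{n,e^{i/C^2}\}\big)=O\big(n^{1-C^2/2}\big).$$
Here we bounded the minimum by the weighted geometric mean $n^{1-C^2/2}e^{i/2}$, using $C^2/2\le1$. There are $O(\log^2n)$ pairs $(i,j)$. The points with $\|x-y\|^2>2\Lambda$ contribute at most one in total. This proves (7).

**Counting the changes.** All counts below are in expectation.

- *Group edges.* Each entry into a group accounts for at most $s$ edges, and each of them is inserted once and removed at most once.
- *Other edges of $y$.* There are at most $s\sum_xk(x,y)/D(x)+2s$ of them.
- *Resets.* A reset of $x$ from $D$ to $D'$ affects only pairs whose smaller estimate is at least $\min\{D,D'\}$, both before and after the reset. It changes at most $2s\mu(x)/\min\{D,D'\}$ edges. This is at most $6s$, because $\mu(x)\le D'$ and $\mu(x)\le2D+1\le3D$.

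It remains to count the resets. Those caused by membership changes number $O(\log n)$ per update, amortised. Any other reset of $x$ requires $\mu(x)$ to have moved by at least $D(x)/2$ since the previous reset. An update at $y$ moves $\mu(x)$ by $k(x,y)$. The amortised number of these resets is therefore at most twice the bound in (7).

Altogether there are $O(s\,n^{1-C^2/2}\log^2n)$ expected amortised changes per update, as claimed. ∎
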